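# Error-Free Recall of Sparsely Coded Phase Patterns at the Optimal Storage Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillator neural network of Aoyagi and Nomura, in which a pattern specifies a fraction $a$ of firing neurons and a continuous phase for each of them. We prove that its optimal storage capacity is asymptotic to $1/(a\ln(1/a))$ patterns per neuron as $a\to0$, and that this capacity is attained with no recall error. With synapses given by a convex learning rule, every pattern is an exact fixed point, and every state within an extensive distance converges to it geometrically. Random cues with a finite fraction of errors are also corrected. Above this load, no choice of synapses and thresholds reproduces even the firing states approximately. We also prove that the Hebb rule with threshold $H<1$ has capacity asymptotic to $H^2/(a\ln(1/a))$, for approximate recall only.

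## 1 Introduction

A population of neurons can carry information both in which neurons fire and in when they fire. Networks of phase variables describe the second kind of code [1]. Aoyagi and Nomura [2,3] combined the two by letting a neuron stay silent when its local field is weak. Treating the crosstalk of the Hebb rule as Gaussian noise, they derived order parameter equations for capacities and basins of attraction. From numerical solutions they found that the capacity grows like $1/(a\ln(1/a))$ at low activity $a$, as it does for binary neurons [5,6]. Frady and Sommer [4] later gave an energy function for such networks and measured their capacity in simulations.

In these works the capacity law is not proved, and recall is inexact. The second point matters especially for a timing code. A threshold removes small crosstalk from a binary variable, but it does not remove it from a continuous phase.

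Phases can be stored exactly by the pseudo-inverse rule [7,8], which, however, requires linearly independent patterns and thus at most one pattern per neuron. Gardner's method [6] has been applied to clock neurons, whose optimal capacity is bounded [9], and to sparse threshold-linear neurons [10]. These replica calculations concern the existence of fixed points and not their basins. Rigorous results on error correction are known for the Hopfield model [11,12] and for binary memories with very few active neurons [13]. Much larger capacities have been obtained with higher-order synapses [14] or specially structured phase patterns [15].

In this paper we keep the neurons, pairwise synapses, dynamics and random patterns of [3]. We show that the two codes can be used together at no leading-order cost: the largest load at which the firing states can be recalled approximately is also a load at which all phases can be recalled exactly. To our knowledge, error-free recall of random continuous phase patterns with extensive basins has not previously been established at a load above one, let alone at the optimal, diverging load.

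Section 2 introduces the learning rule and treats its equilibrium states, its retrieval dynamics and the storage of sequences. Section 3 gives the matching bound for arbitrary synapses. Section 4 determines the capacity of the Hebb rule.

## 2 Oscillator Neural Networks with Optimal Synapses

### 2.1 Model

Each of $N$ neurons has a state $W_i$ that is either $0$ or a complex number of modulus one. The synchronous dynamics is

$$W_i(t+1)=\begin{cases}h_i(t)/|h_i(t)|,&|h_i(t)|\ge H,\\0,&|h_i(t)|<H,\end{cases}\qquad h_i(t)=\sum_{j\ne i}C_{ij}W_j(t).\tag{1}$$

The entries of the patterns $\xi^1,\dots,\xi^P$ are independent. Each is $0$ with probability $1-a$, and otherwise is uniform on the unit circle. We write

$$L=\ln(1/a),\qquad P=\lfloor\alpha N\rfloor,\qquad \alpha=\frac{\gamma}{aL}.$$

Since (1) commutes with a global rotation, we measure the recall error by

$$d_\mu(W)=\min_\varphi\|W-e^{\mathrm i\varphi}\xi^\mu\|.$$

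Every neuron in the wrong firing state contributes $1$ to $d_\mu^2$. The retrieval region of pattern $\mu$ is

$$\mathcal R_\mu=\{W:d_\mu(W)^2\le k\},\qquad k=\lfloor aNL^{-3/4}\rfloor .$$

Throughout, $a$ is fixed and sufficiently small in terms of the other parameters, and then $N\to\infty$. The symbol $o(1)$ refers to the latter limit. Constants in $\lesssim$ and $O(\cdot)$ are independent of $a$ and $N$, while those in $O_a(\cdot)$ may depend on $a$. An event holds *with high probability* (w.h.p.) if its complement has probability smaller than every power of $1/N$. We may therefore intersect such events over all neurons and patterns. We write $w\cdot v=\sum_j w_jv_j$ and $\langle u,v\rangle=\sum_j\bar u_jv_j$.

### 2.2 Learning Rule

Divide the neurons into $K=\lceil\ln L\rceil$ groups of nearly equal size, with no synapses inside a group. For a neuron $i$ in group $I$, let $J$ be the complement of $I$ and $n=|J|$. Let $X=(\xi^\nu_j)_{\nu\le P,\,j\in J}$ be the $P\times n$ matrix of its inputs, and put

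$$B=B_i=\{\nu:\xi_i^\nu\ne0\},\qquad y=(\xi^\nu_i)_{\nu\in B}.$$

Fix $0<b<H$. The row $w=(C_{ij})_{j\in J}$ is the solution of

$$\text{minimize }\|w\|\quad\text{subject to}\quad (Xw)_B=y,\qquad |(Xw)_\nu|\le b\quad(\nu\notin B).\tag{2}$$

We set $w=0$ if (2) is infeasible.

Norm minimization is the principle of optimal stability [16]. Equalities for active patterns and inequalities for silent ones also appear in [10], and wiring between clusters is used in [17]. Here the groups cost only a fraction $1/K$ of the synapses. In return, the rows belonging to one group are independent given $X$, which will let us control the dynamics.

A *random cue* for $\xi^\mu$, with overlap $m$ and relative activity $q$, is produced by independent noise at each neuron. Where $\xi_j^\mu\neq0$, we set $W_j(0)=\omega_j\xi^\mu_j$, with i.i.d. factors $|\omega_j|\in\{0,1\}$ of real mean $m$. Each remaining neuron fires with a common probability and a uniform phase. The overall firing probability is $qa$. This covers erasures, phase jitter and spurious spikes.

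**Theorem 1.** *Let $0<\sqrt\gamma<b<H<1$. For all sufficiently small $a$, the rule (2) has the following properties w.h.p., for every $\mu$.*

*(a) The pattern $\xi^\mu$ is an exact fixed point of (1). Every trajectory starting in $\mathcal R_\mu$ converges to $e^{\mathrm i\varphi}\xi^\mu$ for some $\varphi$, and*
$$d_\mu(W(t))\le2^{1-t}\sqrt k .$$

*(b) If $m>H$ and $\gamma q<H^2$ are fixed, a random cue for $\xi^\mu$ enters $\mathcal R_\mu$ in one step and is therefore recalled exactly.*

In (a), the initial state may be chosen with full knowledge of all patterns and synapses. All firing states are correct after $O(\ln N)$ steps. Every $\gamma<1$ is covered by a suitable choice of $b$ and $H$, and any other positive threshold is obtained by rescaling $C$.

### 2.3 Theoretical Analysis

We use standard concentration, net, symmetrization and contraction inequalities from [18,19]. In particular, a symmetric convex body of real dimension $D$ contains $5^D$ points on which every seminorm attains at least half of its maximum. We call such a set a net. Also, $\|X\|^2\lesssim P$ w.h.p.

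Call a vector $v$ *flat* if $\|v\|\le1$ and $\|v\|_\infty\le N^{-1/10}$. The distinction is needed because a sparse pattern produces a nearly Gaussian field only against flat vectors.

**Lemma 1.** *Let $\zeta=v\cdot\xi$, where $\xi$ has independent pattern entries and $\|v\|\le1$. There is an absolute constant $c_0>0$ such that $\mathbb E e^{c_0L|\zeta|^2}\le2$. Moreover, uniformly over flat $v$,*
$$\mathbb Ef(\zeta)=\mathbb Ef(\sqrt a\,\|v\|g)+o(1)$$
*for every continuous $f(z)=O_a(e^{c_0L|z|^2/2})$. Here $g$ is a circular complex Gaussian variable with $\mathbb E|g|^2=1$.*

*Proof.* For $|t|\le L/2$ we have $\mathbb Ee^{t\,\mathrm{Re}\,\xi_j}\le1+at^2e^{|t|}\le1+t^2/L$. For $|t|>L/2$ the same expectation is at most $e^{|t|}\le e^{2t^2/L}$. Independence and rotation invariance show that $\mathrm{Re}\,\zeta$ and $\mathrm{Im}\,\zeta$ are sub-Gaussian with variance parameter $O(1/L)$, which gives the first claim. The second follows from Lindeberg's theorem, with uniform integrability supplied by the first. ∎

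By rescaling, the Gaussian approximation of tails and moments also applies to vectors of norm $O_a(1)$ with entries $O(N^{-2/5})$.

In the next two lemmas $B$ is fixed with $|B|\le2aP$. This is legitimate because $B_i$ is independent of $X$ and $|B_i|=(1+o(1))aP$ w.h.p. Put

$$s=\lfloor N/L^3\rfloor,\qquad \|v\|_B=\max_{|V|\le2s}\|(Xv)_{B\cup V}\| .$$

**Lemma 2.** *For a fixed flat $v$ and $t\ge0$, with probability at least $1-e^{-t}$,*
$$\|v\|_B^2\lesssim(aN+t)/L .$$
*The same holds if some rows of $X$ are deleted.*

*Proof.* Let $\zeta_\nu=(Xv)_\nu$ and $\tau=2aL$. Then $\|v\|_B^2\le2s\tau+Z$, where
$$Z=\sum_{\nu\in B}|\zeta_\nu|^2+\sum_{\nu\notin B}(|\zeta_\nu|^2-\tau)_+ .$$
With $\kappa=c_0L/2$, Lemma 1 gives $\mathbb Ee^{\kappa|\zeta_\nu|^2}\le1+3\kappa a$ and $\mathbb Ee^{\kappa(|\zeta_\nu|^2-\tau)_+}\le1+a^2$. The terms of $Z$ are independent, so $Z\le3a|B|+(a^2P+t)/\kappa$ with probability at least $1-e^{-t}$. Finally, $a^2P$ and $s\tau$ are $O(aN/L)$. ∎

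**Lemma 3.** *W.h.p., every $\lambda\in\mathbb C^P$ with $\|\lambda_{B^c}\|_1\le\sqrt{2s}\,\|\lambda\|$ satisfies*
$$\|X^*\lambda\|^2\ge\bigl(1-O(L^{-1/4})\bigr)an\|\lambda\|^2\ge\tfrac12aN\|\lambda\|^2.\tag{3}$$

*Proof.* Let $\mathcal K=\{\lambda:\|\lambda\|\le1,\ \|\lambda_{B^c}\|_1\le\sqrt{2s}\}$. Separating the $2s$ largest entries of $Xv$ outside $B$ from the others gives
$$|\langle\lambda,Xv\rangle|\le2\|v\|_B\qquad(\lambda\in\mathcal K).\tag{4}$$
Split a unit vector $\lambda\in\mathcal K$ as $\lambda'+\lambda''$, where $\lambda'$ consists of the entries larger than $N^{-1/10}$. Its support $T$ has at most $N^{1/5}$ elements, and $\lambda''\in\mathcal K$ is flat.

By Hoeffding's inequality, all entries of $XX^*-an\,\mathrm{Id}$ are at most $N^{3/5}$ in modulus w.h.p. Hence $\|X^*\lambda'\|^2=an\|\lambda'\|^2+o(N)$.

For the cross term, fix $T$ and a unit vector $u\in\mathbb C^T$. When the preceding bound holds for the rows in $T$, the vector $X_T^*u/\sqrt{2an}$ is flat. It is independent of the other rows. Apply Lemma 2 to those rows with $t=aN$, and take a union over $T$ and a net of $u$, which have $e^{o(N)}$ elements in total. By (4),
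$$|\langle X^*\lambda'',X^*\lambda'\rangle|\lesssim aNL^{-1/2}.$$

For the flat part we truncate, as in [20]. Let
$$\phi(z)=\min\{(\mathrm{Re}\,z)^2,a\sqrt L\}+\min\{(\mathrm{Im}\,z)^2,a\sqrt L\}.$$
The fourth moment given by Lemma 1 yields $\mathbb E\phi((X^*\lambda'')_j)\ge a\|\lambda''\|^2-O(aL^{-1/2})$. Each term of $\phi$ has Lipschitz constant $2\sqrt aL^{1/4}$. Let $\varepsilon\in\{\pm1\}^J$ be a vector of random signs, so that $\varepsilon/\sqrt n$ is flat. Symmetrization, contraction, (4) and Lemma 2 give
$$\mathbb E\sup_{\lambda\in\mathcal K}\Bigl|\sum_j\bigl[\phi((X^*\lambda)_j)-\mathbb E\phi((X^*\lambda)_j)\bigr]\Bigr|\lesssim\sqrt aL^{1/4}\,\mathbb E\|\varepsilon\|_B\lesssim aNL^{-1/4}.$$
By the bounded differences inequality over columns, the supremum obeys the same bound w.h.p. Thus $\|X^*\lambda''\|^2\ge an\|\lambda''\|^2-O(aNL^{-1/4})$. Adding the three contributions proves (3). ∎

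The last lemma counts the neurons that an independent input drives above a given level.

**Lemma 4.** *Let $M$ be a deterministic $N\times N$ matrix with $\|M\|=O_a(1)$ and entries at most $N^{-2/5}$ in modulus. Let $W$ be a random pattern of activity $qa$. Fix $x,\gamma_1>0$, and let $n_x=\#\{i:|(MW)_i|\ge x\}$.*

*(i) If all rows have squared norm at most $\gamma_1/(aL)$ and $\gamma_1q<x^2$, then $n_x\le aN/L$ w.h.p.*

*(ii) If all rows have squared norm $(1+o(1))\gamma_1/(aL)$ and $\gamma_1q>x^2$, then $n_x\ge aNL$ w.h.p.*

*Proof.* The function $f_x(W)=\|((|(MW)_i|-x)_+)_i\|$ is convex and $\|M\|$-Lipschitz. Talagrand's concentration inequality gives $f_x=(\mathbb Ef_x^2)^{1/2}+o(\sqrt N)$ w.h.p. We evaluate $\mathbb Ef_x^2$ by Lemma 1. For $\sigma^2=\gamma_1q/L$, the quantity $\mathbb E(\sigma|g|-x)_+^2$ equals $a^{x^2/(\gamma_1q)}$ up to powers of $L$. For (i), use $n_x\le f_{x'}^2/(x-x')^2$ with $\sqrt{\gamma_1q}<x'<x$. For (ii), use $f_x\le f_{2x}+x\sqrt{n_x}$. ∎

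### 2.4 Equilibrium State

We solve (2) through its dual,
$$F(\lambda)=\tfrac12\|X^*\lambda\|^2-\mathrm{Re}\langle y,\lambda_B\rangle+b\|\lambda_{B^c}\|_1 .$$
If $\lambda$ minimizes $F$, then $w=X^*\lambda$ satisfies
$$(Xw)_B=y,\qquad (Xw)_\nu\in-b\,\partial|\lambda_\nu|\quad(\nu\notin B),\tag{5}$$
where $\partial$ is the subdifferential. These are the optimality conditions of (2), so $w$ is its unique solution.

**Proposition 5.** *Fix $\gamma_1\in(\gamma,b^2)$. W.h.p., $F$ has a minimizer with at most $s$ nonzero entries outside $B$, and*
$$\|w\|^2\le\frac{\gamma_1}{aL},\qquad\|w\|_\infty\le N^{-2/5}.$$

*Proof.* We first satisfy the equalities alone. Let $\lambda^0=(X_BX_B^*)^{-1}y$, extended by zero, and $w^0=X^*\lambda^0$. Fix $\gamma_0\in(\gamma,\gamma_1)$. By (3),
$$\|w^0\|^2\le\frac{|B|}{(1-O(L^{-1/4}))an}\le\frac{\gamma_0}{aL}.$$
Each entry of $w^0$ is a linear form in the independent phases $y$, with coefficient vector of norm $O_a(N^{-1/2})$. Hence $\|w^0\|_\infty\le N^{-2/5}$ w.h.p.

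Choose $b_0\in(\sqrt{\gamma_0},b)$ and put $\eta=b_0^2/\gamma_0-1>0$. Given $X_B$ and $y$, the fields $z_\nu=(Xw^0)_\nu$ for $\nu\notin B$ are independent. Lemma 1 gives $\mathbb E(|z_\nu|-b_0)_+^2\le a^{1+\eta}$. By Bernstein's inequality, w.h.p.
$$G^2:=\sum_{\nu\notin B}(|z_\nu|-b_0)_+^2\le a^\eta N .$$

*Existence.* We use the cone argument of sparse regression [21]. For any $\Delta$,
$$F(\lambda^0+\Delta)-F(\lambda^0)\ge\tfrac12\|X^*\Delta\|^2-G\|\Delta\|+(b-b_0)\|\Delta_{B^c}\|_1 .$$
If the left side is nonpositive, then $\|\Delta_{B^c}\|_1\le G\|\Delta\|/(b-b_0)\le\sqrt{2s}\|\Delta\|$. Thus (3) applies and gives
$$\|\Delta\|\le\frac{4G}{aN},\qquad\|X^*\Delta\|^2\le8a^{\eta-1}.\tag{6}$$
This sublevel set is bounded, so a minimizer $\lambda$ exists. It has norm $O_a(N^{-1/2})$. The bound on $\|w\|$ follows from (6), because $a^\eta L\to0$ as $a\to0$.

*Size of the entries.* Delete column $j$ of $X$, and let $F_j$ be the resulting dual function. The argument above gives a minimizer $\lambda^{(j)}$ of norm $O_a(N^{-1/2})$, chosen independently of column $j$. We have
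$$F(\cdot)=F_j(\cdot)+\tfrac12|(X^*\cdot)_j|^2,\qquad F(\lambda)\le F(\lambda^{(j)}),\qquad F_j(\lambda)\ge F_j(\lambda^{(j)}).$$
Therefore $|w_j|\le|(X^*\lambda^{(j)})_j|$. By Hoeffding's inequality this is at most $N^{-2/5}$ w.h.p.

*Number of multipliers.* The correction $d=w-w^0$ lies in the deterministic set
$$\mathcal D=\{d:\|d\|^2\le8a^{\eta-1},\ \|d\|_\infty\le2N^{-2/5}\}.$$
Choose at most $e^{4LN}$ points of $\mathcal D$ that approximate it within Euclidean distance $a$, and let $d'$ be the point nearest to $d$. Put $\epsilon=(b-b_0)/3$. If $\nu\notin B$ and $\lambda_\nu\ne0$, then $|(Xw)_\nu|=b$ by (5). One of the following must then hold:
$$|z_\nu|\ge b_0+\epsilon,\qquad|(X(d-d'))_\nu|\ge\epsilon,\qquad|(Xd')_\nu|\ge\epsilon .$$
The first holds for at most $G^2/\epsilon^2\le s/3$ indices, and the second for at most $\|X\|^2a^2/\epsilon^2\le s/3$.

For fixed $d'$, the third holds independently for each $\nu$, with probability $p\le\exp(-\epsilon^2a^{-\eta}/8)+o(1)\le e^{-L^5}$. The probability that it holds at least $s/3$ times is at most $(3ePp/s)^{s/3}\le e^{-NL^2/7}$. A union bound over $d'$ completes the proof. ∎

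Consequently, w.h.p. $(C\xi^\mu)_i=\xi_i^\mu$ at every active neuron and $|(C\xi^\mu)_i|\le b$ at every silent one. Since $b<H<1$, all patterns are exact fixed points.

### 2.5 Non-equilibrium State

Fixed points alone do not give a memory, because phase errors could grow under iteration. The difficulty is that $C$ is defined implicitly and depends on every pattern. We handle it by showing that each row is a Lipschitz function of its own target phases.

Fix a group $I$. Condition on $X$ and on the sets $B_i$, $i\in I$, and assume (3) for each of them. The target vectors of these neurons are then independent and uniform on tori. Let $\mathcal Y_i$ be the set of targets for which $F$ has a minimizer with at most $s$ nonzero entries outside $B_i$. Let $\hat w_i$ be the solution of (2) on $\mathcal Y_i$, and zero elsewhere. By Proposition 5, w.h.p. $\hat w_i$ is the $i$th row of $C$ for every $i$.

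**Lemma 6.** *Under this conditioning, fix $v\in\mathbb C^J$ and $S\subset I$, and put*
$$\ell=\min\Bigl\{\frac{\|v\|}{\sqrt{aN}},\ \max_{i\in S}\frac{\|\bar v\|_{B_i}}{aN}\Bigr\}.$$
*With probability at least $1-e^{-t}$,*
$$\sum_{i\in S}|\hat w_i\cdot v|^2\lesssim\ell^2(|S|+t).$$

*Proof.* Take $y,y'\in\mathcal Y_i$, with sparse minimizers $\lambda,\lambda'$ and solutions $w,w'$. The difference $\lambda-\lambda'$ has at most $2s$ nonzero entries outside $B_i$. By (3), (5) and monotonicity of the subdifferential,
$$\tfrac12aN\|\lambda-\lambda'\|^2\le\|w-w'\|^2=\mathrm{Re}\langle\lambda-\lambda',X(w-w')\rangle\le\|\lambda-\lambda'\|\,\|y-y'\| .$$
Thus $\|\lambda-\lambda'\|\lesssim\|y-y'\|/(aN)$ and $\|w-w'\|\lesssim\|y-y'\|/\sqrt{aN}$. We also have $|(w-w')\cdot v|\le\|\lambda-\lambda'\|\,\|\bar v\|_{B_i}$. It follows that $w\cdot v$ is $O(\ell)$-Lipschitz on $\mathcal Y_i$.

The set $\mathcal Y_i$ is symmetric under $y\to-y$, and $w$ is odd. Extend $\mathrm{Re}(w\cdot v)$ to the whole torus with the same Lipschitz constant, and take the odd part of the extension. The resulting function has mean zero and agrees with $\mathrm{Re}(w\cdot v)$ on $\mathcal Y_i$. A uniform phase is a Lipschitz image of a Gaussian variable, so this function is sub-Gaussian with scale $O(\ell)$. The imaginary part is treated in the same way. Hence $\mathbb E\exp(c|\hat w_i\cdot v|^2/\ell^2)\le2$ for a constant $c>0$. Independence over $i$ and Markov's inequality finish the proof. ∎

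We now make this bound uniform. Fix $\mu$, write $\xi=\xi^\mu$, and let $A$ be its support. W.h.p. $|A\cap I|=(1+o(1))aN/K$ for every group. Let $\mathcal U$ be the family of sets $A\cup T$ with $|T|\le k$. These sets have size at most $3aN$, and $\ln|\mathcal U|\lesssim aNL^{1/4}$.

For $U\in\mathcal U$, let $\mathcal F_{U,I}$ be the convex body of flat vectors supported in $U\cap J$ and orthogonal to $\xi_J$. Its net depends only on $U\cap J$ and $\xi_J$. For each net point $u$, row $\mu$ contributes nothing to $\|\bar u\|_{B_i}$, and the other rows are independent of $u$. Lemma 2, with $t$ a large multiple of $aNL^{1/4}$, therefore gives $\|\bar u\|_{B_i}^2\lesssim aNL^{-3/4}$ for all these points and all $i\in I$.

Apply Lemma 6 with $t$ of the same order and $S=U'\cap I$. W.h.p., for all $U,U'\in\mathcal U$ and all groups,
$$\|(Cu)_{U'\cap I}\|\lesssim L^{-1/4}\qquad(u\in\mathcal F_{U,I}).\tag{7}$$
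Using instead $\ell\le\|v\|/\sqrt{aN}$ and a net of the unit ball gives
$$\|(Cv)_{U'\cap I}\|\lesssim L^{1/8}\|v\|\qquad(\operatorname{supp}v\subset U).\tag{8}$$
The same argument with $S=I$ and $t$ of order $N$ shows that $\|C\|=O_a(1)$.

Equation (7) says that spread-out errors shrink. Equation (8) allows concentrated errors to grow, but one update spreads them out, because all synapses are small. We follow the two kinds of error together.

*Proof of Theorem 1(a).* Let $W\in\mathcal R_\mu$, rotated so that $\|W-\xi\|=d_\mu(W)$. Put $v=W-\xi$ and $x=\|v\|$, and assume $x>0$. Then $v$ is supported in some $U\in\mathcal U$, and $\langle\xi,v\rangle$ is real.

Let $v'$ consist of the $r=\lceil N^{1/5}\rceil$ largest entries of $v$, and put $x'=\|v'\|\le2\sqrt r$. The remainder $v''$ has entries at most $xN^{-1/10}$. For each group write
$$v''_J=\beta_I\xi_J+u_I,\qquad u_I\perp\xi_J .$$
Then $|\beta_I|\lesssim x/\sqrt{aN}\le L^{-3/8}$ and $u_I/(2x)\in\mathcal F_{U,I}$. For $i\in I$, the local field is
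$$h_i=(1+\beta_I)(C\xi)_i+(Cu_I)_i+(Cv')_i .$$
Define
$$e_i=(Cu_I)_i+(Cv')_i+\mathrm i\,(\mathrm{Im}\,\beta_I)\,\xi_i,\qquad\epsilon=\tfrac12\min\{1-H,H-b\}.$$
At an active neuron, $h_i=(1+\mathrm{Re}\,\beta_I)\xi_i+e_i$ with $1+\mathrm{Re}\,\beta_I\ge H+\epsilon$. At a silent neuron, $|h_i|\le H-\epsilon+|e_i|$. In both cases the firing state is correct if $|e_i|<\epsilon$, and the updated state $W^+$ satisfies
$$|W_i^+-\xi_i|\le2|e_i|/\epsilon.\tag{9}$$

Because $\langle\xi,v\rangle$ is real,
$$|A\cap J|\,\mathrm{Im}\,\beta_I=-\mathrm{Im}\langle\xi_I,v''_I\rangle-\mathrm{Im}\langle\xi,v'\rangle .$$
Hence $|\mathrm{Im}\,\beta_I|\lesssim(\sqrt{aN/K}\,\|v_I\|+\sqrt r\,x)/(aN)$, and the last term of $e$ has norm $O(x/K)$. Together with (7) and (8), this gives
$$\|e_{U'}\|\lesssim(K^{-1}+\sqrt KL^{-1/4})\,x+\sqrt KL^{1/8}x'\qquad(U'\in\mathcal U).\tag{10}$$
On a set $R$ of $r$ neurons, $Cv'$ has norm at most $rN^{-2/5}x=o(x)$. The last term of $e$ is also $o(x)$ there. Thus
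$$\|e_R\|\lesssim\sqrt KL^{-1/4}x.\tag{11}$$

If $k$ silent neurons fired, adjoining them to $A$ would give $\|e_{U'}\|\ge\epsilon\sqrt k$. This contradicts (10), since $x\le\sqrt k$ and $x'=o(\sqrt N)$. Therefore $W^+-\xi$ is supported in a member of $\mathcal U$, and (9)–(11) control all of it.

Choosing the best global phase for $W^+$ rotates $\xi$ by an angle $O_a(x/\sqrt N)$. This does not increase the total error, and it changes the norm of the $r$ largest errors by $o(x)$. We arrive at the recursion
$$x_{t+1}\le\tfrac14x_t+\Lambda x'_t,\qquad x'_{t+1}\le\Lambda'x_t,$$
where $\Lambda=O(\sqrt KL^{1/8})$ and $\Lambda'=O(\sqrt KL^{-1/4})$.

The first inequality and $x_t'\le2\sqrt r$ show that $\mathcal R_\mu$ is invariant. For small $a$ we have $\Lambda\Lambda'=O(KL^{-1/8})\le1/8$, so $x_t+2\Lambda x_t'$ is at least halved at every step. Its initial value is at most $2\sqrt k$, which gives the stated bound. The successive rotation angles are summable, so $W(t)$ converges. ∎

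### 2.6 Random Cues

*Proof of Theorem 1(b).* Let $W$ be the cue, and let $C'$ be given by (2) with pattern $\mu$ omitted. Then $C'$ is independent of $(\xi,W)$. If $i\notin A$ and $|(C'\xi)_i|\le b$, the omitted constraint is already satisfied, so the $i$th rows of $C$ and $C'$ coincide. A silent neuron can thus fire only if
$$|(C'\xi)_i|>b\quad\text{or}\quad|(C'W)_i|\ge H .$$
Choose $\gamma_1>\gamma$ with $\gamma_1<b^2$ and $\gamma_1q<H^2$. The marginal law of $W$ is that of a pattern of activity $qa$. By Proposition 5 and Lemma 4(i), there are at most $2aN/L$ such neurons w.h.p.

For the active neurons, write $W_J=\beta_I\xi_J+u_I$ with $u_I\perp\xi_J$. W.h.p. $\beta_I=m+o(1)$ and $u_I/\sqrt{2qaN}$ is flat. This vector is independent of the other patterns, so Lemma 2 gives $\|\bar u_I\|^2_{B_i}\lesssim(aN)^2/L$. Given $X$, it is also independent of the target phases in $I$. Lemma 6 with $t=\sqrt N$, summed over groups, gives
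$$\sum_I\sum_{i\in A\cap I}|(Cu_I)_i|^2\lesssim aN/L .$$
For $i\in A\cap I$ we have $h_i=(m+o(1))\xi_i+(Cu_I)_i$ with $m>H$. As in (9), the error of such a neuron is $O(|(Cu_I)_i|)+o(1)$. Altogether $d_\mu(W(1))^2\lesssim aN/L$, which is smaller than $k$. ∎

For example, a cue obtained by erasure alone has $q=m$. By taking $H$ close to $\sqrt\gamma$, we obtain exact recall from any surviving fraction $m>\sqrt\gamma$ of the spikes.

### 2.7 Sequence Generator

To store the cycle $\xi^1\to\cdots\to\xi^P\to\xi^1$, define $B$ and $y$ in (2) from $\xi_i^{\nu+1}$ instead of $\xi_i^\nu$. They are still independent of $X$, so Proposition 5 and Lemma 6 are unchanged. In Section 2.5, take the output sets $U'$ to contain the support of $\xi^{\mu+1}$, and compare $W^+$ with $\xi^{\mu+1}$. The same recursion follows. Thus, under the assumptions of Theorem 1, every trajectory starting in $\mathcal R_\mu$ satisfies $d_{\mu+t}(W(t))\le2^{1-t}\sqrt k$, with indices taken modulo $P$.

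## 3 Upper Bound for Arbitrary Synapses

An error-free bound need not apply when errors are tolerated. For threshold-linear neurons, Hebbian networks can in fact exceed it [10]. We therefore prove a bound that allows errors and ignores the phases of the output altogether.

**Theorem 2.** *Let $\gamma>1$ and $0<\delta<1-1/\gamma$. For all sufficiently small $a$, the following holds w.h.p. For every matrix $C$ with zero diagonal and all thresholds $H_i>0$, one update from the stored patterns leaves at least $\delta aN$ neurons in the wrong firing state, on average over the patterns.*

*Proof.* Fix $i$, let $X$ contain all other columns, and scale the row $w$ so that $H_i=1$. We show that w.h.p. every $w$ makes at least $\delta aP$ errors. For an independent pattern $\xi$, put $p(w)=\Pr(|w\cdot\xi|\ge1)$.

*Case 1: $p(w)\ge aL^3$.* We use Vapnik's relative deviation inequality [22]. For a class of sets with growth function $\Pi$ and $M$ independent samples, it implies the following. Except with probability $4\Pi(2M)e^{-p_0M/16}$, every set of probability $p\ge p_0$ contains at least $pM/2$ samples.

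Our sets are defined by one quadratic inequality in fewer than $2N$ real parameters. By Warren's bound [23], $2P$ such polynomials have at most $(O(P/N))^{2N}$ sign patterns, so $\ln\Pi(2P)\lesssim NL$. Take the patterns in $B^c$ as samples and $p_0=aL^3$, so that $p_0M\gtrsim NL^2$. W.h.p. every $w$ in this case fires for at least $aP$ patterns in which it should be silent.

*Case 2: $p(w)<aL^3$.* Fix a small $\epsilon\le1/20$. Write $w=w'+w''$, where $w'$ consists of the entries of modulus greater than $\epsilon^3$. We will use the fact that the real part of any partial sum of $w\cdot\xi$ is nonnegative with probability at least $1/2$.

First, $w'$ has at most $\epsilon/a$ nonzero entries. Otherwise, with probability bounded below in terms of $\epsilon$ alone, $\lceil2\epsilon^{-3}\rceil$ of the corresponding inputs are active and contribute terms with arguments in $[-\pi/3,\pi/3]$. Their real parts sum to at least one. Then $p(w)$ is bounded below independently of $a$, a contradiction. W.h.p. each column of $X_B$ has at most $2a|B|$ nonzero entries. Hence $(Xw')_\nu=0$ for all but $2\epsilon|B|$ indices in $B$.

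Second, we claim that
$$a\|w''\|^2\le(1+10\epsilon)/L.\tag{12}$$
If not, select entries of $w''$ for which $\sigma^2=a\sum|w_j|^2$ lies in $[(1+10\epsilon)/L,\,2/L]$. For these entries put $S_j=\mathrm{Re}(w_j\xi_j)$, $S=\sum S_j$ and $\psi(t)=\ln\mathbb Ee^{tS}$.

For $0\le t\le2L$ we have $1\le\mathbb Ee^{tS_j}\le1+a^{1-2\epsilon^3}\le1/(1-\epsilon)$. Symmetry, together with $\sinh u\ge u$ and $\cosh u\le1+\sinh u$ for $u\ge0$, gives
$$\psi'(t)\ge(1-\epsilon)\sigma^2t/2,\qquad\psi''(t)\le\sigma^2/2+\epsilon^3\psi'(t).$$
Thus $\psi'(t)=1+\epsilon$ for some $t\le2L$. Under the measure tilted by $e^{tS}$, the variance of $S$ is at most $\epsilon^2/2$, so $S\in[1,1+2\epsilon]$ with probability at least $1/2$. Since $\psi(t)\ge(1-\epsilon)\sigma^2t^2/4$,
$$2p(w)\ge\Pr(S\ge1)\ge\tfrac12e^{\psi(t)-(1+2\epsilon)t}\ge\tfrac12\exp\Bigl(-\frac{(1+2\epsilon)^2}{(1-\epsilon)\sigma^2}\Bigr)\ge\tfrac12a^{1-\epsilon}.$$
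This contradicts $p(w)<aL^3$ and proves (12).

Finally, an $M\times n$ matrix of i.i.d. centered bounded entries of variance $a$, with $M/n\to\rho$, has norm $(1+\sqrt\rho+o(1))\sqrt{an}$ almost surely [24]. Talagrand's inequality makes this hold w.h.p. Since $|B|/N=O(1/L)$, we obtain $\|X_B\|^2\le(1+\epsilon)aN$. By (12), the number of patterns in $B$ for which the neuron fires is at most
$$2\epsilon|B|+\|X_Bw''\|^2\le\bigl(1/\gamma+O(\epsilon)\bigr)aP .$$
For small $\epsilon$, it therefore misses at least $\delta aP$ patterns. Summing over $i$ proves the theorem. ∎

Let $\alpha_c(a)$ be the supremum of the loads at which, with probability tending to one, some zero-diagonal matrix makes every pattern an exact fixed point that attracts, up to rotation, all states with $d_\mu^2$ below a positive multiple of $N$. Theorems 1 and 2 give
$$\lim_{a\to0}\ a\ln(1/a)\,\alpha_c(a)=1 .$$

## 4 Hebbian Synapses

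We return to the rule of [2,3], namely $C_{ij}=(aN)^{-1}\sum_\nu\xi_i^\nu\bar\xi_j^\nu$ for all $i\ne j$. We prove the law observed there and identify its coefficient. The argument uses uniform bounds on a neighborhood of each pattern, in the manner of [11,12].

**Theorem 3.** *Let $0<H<1$ and $\gamma\neq H^2$. For all sufficiently small $a$, the following hold w.h.p. for every $\mu$. If $\gamma<H^2$, trajectories starting in $\mathcal R_\mu$ stay there forever. If $\gamma>H^2$, every state of $\mathcal R_\mu$ leaves it in one step. In neither case is $\xi^\mu$ a fixed point.*

*Proof.* Let $C'$ be the Hebb matrix without $\xi=\xi^\mu$. For fixed flat $u,v$, the quantity $aN\langle u,C'v\rangle$ is a sum of $P-1$ independent copies of the centered variable
$$Y=\langle u,\xi'\rangle\langle\xi',v\rangle-\sum_j\bar u_jv_j|\xi'_j|^2,$$
where $\xi'$ is a random pattern. The last sum has modulus at most one, and at most $a+o(1)$ in probability. Lemma 1 and Hölder's inequality give $\mathbb E|Y|^2e^{t|Y|}\lesssim a^2$ for $0\le t\le c_0L/6$. Hence $\ln\mathbb Ee^{t\,\mathrm{Re}\,Y}\lesssim t^2a^2$. Taking $t$ to be a small multiple of $xL$ yields, for a constant $c>0$,
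$$\Pr(\mathrm{Re}\langle u,C'v\rangle>x)\le e^{-cx^2aNL}\qquad(0<x\le1).$$
Take a union over supports and over nets of the bodies of flat vectors. W.h.p. $|\langle u,C'v\rangle|\lesssim L^{-3/8}$ for all flat $u,v$ supported in members of $\mathcal U$. When both are supported in $A$, the logarithm of the number of net points is only $O(aN)$, and the bound improves to $O(L^{-1/2})$.

Write $W\in\mathcal R_\mu$, after rotation, as $\xi+v$, and put $z=C'\xi$. Both $v/\sqrt k$ and $\xi/\sqrt{2aN}$ are flat. For $e=z$ or $e=C'v$, test the preceding bounds against the vector with entries $e_i/\max(|e_i|,1)$. After normalization it is flat, unless its squared norm is below $N^{1/5}$, in which case there is nothing to prove. We obtain
$$\sum_{i\in A}\min(|z_i|^2,1)\lesssim\frac{aN}L,\qquad\sum_{i\in U'}\min(|(C'v)_i|^2,1)\lesssim kL^{-3/4}\quad(U'\in\mathcal U).\tag{13}$$
In particular, for fixed $\epsilon>0$, only $O(kL^{-3/4})$ silent neurons have $|(C'v)_i|\ge\epsilon$. The field is
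$$h=\rho\xi+z+C'v+O_a(1/N)$$
entrywise, where $\rho=\langle\xi,W\rangle/(aN)=1+O(L^{-3/8})$ is real.

Given column $i$ of the patterns, the entries $C'_{ij}$, $j\neq i$, are independent and sub-Gaussian with scale $O_a(N^{-1/2})$. W.h.p. they are at most $N^{-2/5}$, and each row has squared norm $(1+o(1))\alpha$. The norm bound for the pattern matrix gives $\|C'\|=O_a(1)$. Thus Lemma 4 applies to $z$.

If $\gamma<H^2$, choose $\sqrt\gamma<b<H$. At most $aN/L$ neurons have $|z_i|\ge b$. Together with (13) and the argument for (9), this gives $d_\mu(W^+)^2\lesssim aN/L+kL^{-3/4}$, which is smaller than $k$.

If $\gamma>H^2$, choose $H<b<\sqrt\gamma$. At least $aNL$ neurons have $|z_i|\ge b$. Only $O(aN)$ of them are active in $\xi$ or have $|(C'v)_i|\ge b-H$. The others fire, so $W^+\notin\mathcal R_\mu$.

Lastly, w.h.p. two neurons $i,j\in A$ are also active together in another pattern. Then $\mathrm{Im}(\bar\xi_i(C\xi)_i)$ is a nonzero trigonometric polynomial in the phases. It is almost surely nonzero, so $\xi$ is not fixed. ∎

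## 5 Conclusion

We have determined the storage capacity of the oscillator network with silent states in the sparse coding limit. For optimal synapses we found the following:

- Exact recall of all firing states and all continuous phases is possible up to the load $1/(a\ln(1/a))$, to leading order. Convergence is geometric from every state within an extensive distance, and cyclic sequences can be stored at the same load.
- Random cues are recalled exactly if $m>H$ and $\gamma q<H^2$.
- At any larger leading-order load, no synapses and thresholds reproduce even the firing states approximately.

For the original learning rule we found the following:

- The capacity for approximate recall is asymptotic to $H^2/(a\ln(1/a))$. As $H\to1$ the Hebb rule approaches the optimal number of patterns, but it does not store their phases exactly.

The set of firing neurons in a pattern carries about $aN\ln(1/a)$ nats. The optimal load thus corresponds to one nat per complex synapse, and the exact phases are stored in addition to this.

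The results are asymptotic. The required smallness of $a$ has not been optimized, and we make no quantitative claim at values such as $a=0.1$. The rule (2) needs all patterns at once and synapses of unlimited precision, and its matrix is in general not Hermitian. It remains to be seen whether symmetric synapses can achieve the same performance, and how exact recall is affected by the synaptic damage and mixed activity levels considered in [3].
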